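\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\z}{{\zeta}}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of the Brion--Carrell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the upper triangular group $\fB=\fT\fU\subset SL_2(\mC)$ act on a
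smooth projective variety $X$ so that $\fU$ has a single fixed point.
Brion and Carrell identified $H^*_{\fT}(X)$ with the coordinate ring of
an affine curve $\cZ$, the zero scheme of a family of vector fields on
$X$. We obtain their theorem, together with its extension to singular
subvarieties, by exhibiting one triangular family that is a basis of both
rings. The key point is that on either side the degrees of a homogeneous
basis add up to $\dim(X)\,\chi(X)$, so that a certain determinant has
degree zero. The proof does not use Hodge theory, the theorems of
Carrell--Lieberman and Akyildiz--Carrell, or the non--vanishing of the
Jacobian of a complete intersection. Nor does it assume that the
cohomology of $X$ is generated by Chern classes.
\end{abstract}

\maketitle

\section{Preliminaries}
For $t\in\mC^*$ and $u\in\mC$, put
$$
\lambda(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
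\varphi(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}.
$$
Write $\fT$ and $\fU$ for the images of $\lambda$ and $\varphi$, and let
$\fB=\fT\fU$. In terms of the basis $\cW=\dot\lambda(1)$,
$\cV=\dot\varphi(0)$ of $\Lie(\fB)$, define
$$
\xi_v=v\cW-2\cV\qquad(v\in\mC).
$$
Multiplying matrices, one finds
\begin{align}
\lambda(t)\varphi(u)&=\varphi(t^2u)\lambda(t),\label{COMM}\\
\xi_v&=\Ad(\varphi(v^{-1}))(v\cW)\qquad(v\ne0).\label{CONJ}
\end{align}

We fix a smooth complex projective variety $X$ of dimension $n$ with an
algebraic $\fB$--action that is {\em regular}: the group $\fU$ fixes
exactly one point, called $o$. Cohomology has complex coefficients, and
$P_X(t)$ is the Poincar\'e polynomial of $X$. The equivariant cohomology
$H^*_{\fT}(X)$ is a graded algebra over $H^*_{\fT}(pt)=\mC[z]$, where $z$,
of degree $2$, is the first Chern class of the character
$\lambda(t)\mapsto t$. It is the limit of the Leray spectral sequence
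\begin{equation}\label{LERAY}
E_2=\mC[z]\otimes H^*(X)\Longrightarrow H^*_{\fT}(X).
\end{equation}
Our aim is to prove Theorems 1 and 2 of Brion and Carrell \cite{BC},
which appear under the same numbers in \S\S 6 and 7. Earlier proofs are
discussed in \S 8.

The geometric input is the decomposition theorem of Bialynicki--Birula
\cite{BB1,BB2}, valid for any $\fT$--action on a smooth projective
variety. For $\z\in X^{\fT}$, let
$$
X_\z^+=\{x\mid\lim_{t\to0}\lambda(t)\cdot x=\z\},\qquad
X_\z^-=\{x\mid\lim_{t\to\infty}\lambda(t)\cdot x=\z\},
$$
and split $T_\z X=T_\z^+\oplus T_\z^0\oplus T_\z^-$ according to the sign
of the weights. Then:
\begin{itemize}
\item[(a)] $X^{\fT}$ is smooth, with tangent space $T^0_\z$ at $\z$. The
cells $X_\z^{\pm}$ are locally closed and $\fT$--equivariantly isomorphic
to $T_\z^{\pm}$.
\item[(b)] There is a connected component of $X^{\fT}$, the sink, at
every point of which $T_\z^+=0$.
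\item[(c)] If $X^{\fT}$ is finite, its points $\z_1,\dots,\z_r$ can be
numbered so that each union $X_j=X^+_{\z_1}\cup\dots\cup X^+_{\z_j}$ is
closed.
\end{itemize}

\section{The $\fB$--stable cells}
The facts in the next proposition are known (cf.\ \cite{AC2,C}). They take
only a few lines to prove.

\begin{proposition}\label{cells}
Every cell $X_\z^+$ is $\fB$--stable. The point $o$ is fixed by $\fT$, and
the cell $X_o:=X_o^-$ is open in $X$. It contains
$\varphi(u)\cdot X^{\fT}$ for all $u\neq0$, and $X^{\fT}$ is finite.
\end{proposition}

\begin{proof}
The first claim follows by letting $t\to0$ in (\ref{COMM}). If $\z$ lies
in the sink, then $X_\z^+=\{\z\}$, so $\fU$ fixes $\z$. Thus the sink is
$\{o\}$, whence $T_oX=T_o^-$ and $X_o$ is open.

For any $x\in X$, the limit of $\varphi(u)\cdot x$ as $u\to\infty$ exists
and is fixed by $\fU$, so it equals $o$. If $\z\in X^{\fT}$ and $u\ne0$,
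then $\lambda(t)\varphi(u)\cdot\z=\varphi(t^2u)\cdot\z$ therefore tends to
$o$ as $t\to\infty$. In particular, the projective variety
$\varphi(1)\cdot X^{\fT}$ lies in the affine space $X_o$, and so is
finite.
\end{proof}

Number the fixed points as in (c), and let $c_j$ be the codimension of
$X^+_{\z_j}$. The cells pave $X$ by affine spaces, so $r=\chi(X)$ and
\begin{equation}\label{BETTI}
P_X(t)=\sum_{j=1}^r t^{2n-2c_j}=\sum_{j=1}^r t^{2c_j},
\end{equation}
the second equality being Poincar\'e duality. Comparing the sums of the
exponents gives the first of our two degree counts:
\begin{equation}\label{SUMX}
\sum_{j=1}^r 2c_j=nr.
\end{equation}

\section{The zero scheme $\cZ$}
The elements $\xi_v$ induce vector fields on $X$, which together form a
vector field on $X\times\mA^1$. Let $\cZ\subset X\times\mA^1$ be its zero
scheme, and put $\cZ^*=\cZ-\{(o,0)\}$.

By (a), we may choose coordinates $x_1,\dots,x_n$ on $X_o$ such that
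$x_i(\lambda(t)\cdot x)=t^{-a_i}x_i(x)$ with $a_i>0$. Grade
$\mC[X_o\times\mA^1]=\mC[x_1,\dots,x_n,v]$ by $\deg x_i=a_i$ and
$\deg v=2$. This grading corresponds to the action
$t\cdot(x,v)=(\lambda(t)\cdot x,t^{-2}v)$.

The structure of $\cZ$ described below goes back to \cite{C} and
\cite[Proposition 2]{BC}. What we extract from it is the second degree
count.

\begin{proposition}\label{scheme}
The scheme $\cZ$ is a reduced closed subscheme of $X_o\times\mA^1$ with
homogeneous ideal. The open subset $\cZ^*$ is dense, and is the disjoint
union of the curves
$$
\cZ_j^*=\{(\varphi(v^{-1})\cdot\z_j,v)\mid v\in\mC^*\},\qquad 1\le j\le r.
$$
The $\mC[v]$--module $\mC[\cZ]$ has a homogeneous basis $g_1,\dots,g_r$,
and
\begin{equation}\label{SUMZ}
\sum_{i=1}^r\deg g_i=nr.
\end{equation}
\end{proposition}

\begin{proof}
The zeros of $\cW$ are the $\z_j$, and they are simple because
$T^0_{\z_j}=0$. By (\ref{CONJ}), the fibre of $\cZ$ over any $v\ne0$ is
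thus reduced and consists of the $r$ points $\varphi(v^{-1})\cdot\z_j$.
The fibre over $0$ is supported at $o$. By Proposition \ref{cells}, $\cZ$
lies in $X_o\times\mA^1$, where its equations are
$$
F_i=v\cW(x_i)-2\cV(x_i),\qquad 1\le i\le n.
$$
It follows from (\ref{COMM}) that $F_i$ is homogeneous of degree $a_i+2$.

The $n+1$ homogeneous polynomials $F_1,\dots,F_n,v$ in $n+1$ variables
have no common zero besides the origin. As polynomial rings are
Cohen--Macaulay, they form a regular sequence \cite[\S 2.1]{BH}. So $v$ is
not a zero divisor in $\mC[\cZ]$, and $\mC[\cZ]/(v)$ is
finite--dimensional with Poincar\'e polynomial
$$
Q(t)=\prod_{i=1}^n\frac{1-t^{a_i+2}}{1-t^{a_i}}.
$$
Hence a homogeneous basis of $\mC[\cZ]/(v)$ lifts to a homogeneous
$\mC[v]$--basis $(g_i)$ of $\mC[\cZ]$. It has $r$ elements, as one sees
from the fibre over $v=1$. Since $Q(t)=t^{2n}Q(t^{-1})$, the degrees of
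the $g_i$ are distributed symmetrically about $n$. This gives
(\ref{SUMZ}).

Finally, suppose that $f=\sum h_i(v)g_i$ vanishes at every point of
$\cZ^*$. The fibre over each $v\neq0$ is reduced, and the $g_i$ restrict
to a basis of its coordinate ring, so $h_i(v)=0$ for all $v\ne0$. Thus
$f=0$, which shows that $\cZ$ is reduced and $\cZ^*$ is dense.
\end{proof}

\section{The restriction map}
Proposition \ref{scheme} lets us view $\mC[\cZ]$ as a subalgebra of
$$
\mC[\cZ^*]=\bigoplus_{j=1}^r\mC[\cZ_j^*]=\bigoplus_{j=1}^r\mC[v,v^{-1}].
$$
It is a graded subalgebra, with $\deg v=2$ in every summand, because each
$\cZ_j^*$ is $\fT$--stable by (\ref{COMM}). For $\alpha\in H^*_{\fT}(X)$,
let $\alpha_{\z_j}\in\mC[z]$ be its restriction to $\z_j$. Following
\cite{BC}, define
\begin{equation}\label{RHO}
\rho:H^*_{\fT}(X)\to\mC[\cZ^*],\qquad
\rho(\alpha)|_{\cZ_j^*}=\alpha_{\z_j}(v).
\end{equation}
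This is a homomorphism of graded algebras sending $z$ to $v$. At this
stage we know neither its kernel nor its image.

\section{Equivariant Chern characters}
Let $E$ be a $\fB$--linearized vector bundle on $X$, and let
$\ch_k(E)\in H^{2k}_{\fT}(X)$ be the $k$th component of its equivariant
Chern character. At a fixed point $\z$, the Chern roots of $E$ are the
weights of $E_\z$ multiplied by $z$. Therefore
\begin{equation}\label{CH}
\ch_k(E)_\z=\frac{z^k}{k!}\Tr_{E_\z}(\cW^k).
\end{equation}
Our first lemma is the trace formula of \cite[Lemma 1]{BC}, written for
power sums. Formulas of this kind originate with Bott \cite{BOTT}.

\begin{lemma}\label{trace}
For every $k\geq0$, the function $\rho(\ch_k(E))$ belongs to $\mC[\cZ]$.
\end{lemma}

\begin{proof}
If $(x,v)\in\cZ$, then the one--parameter group generated by $\xi_v$ fixes
$x$, so $\xi_v$ acts on $E_x$. In a local frame of $E$, the maps
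$b:E_x\to E_{b\cdot x}$ are given by a matrix depending regularly on
$(b,x)$, for $b\in\fB$ near $1$. Differentiating at $b=1$, we see that
$\xi_v$ acts by a matrix $vM_{\cW}(x)-2M_{\cV}(x)$, where $M_{\cW}$ and
$M_{\cV}$ have regular entries. Hence
$$
f(x,v)=\frac1{k!}\Tr_{E_x}(\xi_v^k)
$$
is a regular function on the reduced scheme $\cZ$. If $(x,v)\in\cZ_j^*$,
then by (\ref{CONJ}) the isomorphism $\varphi(v^{-1}):E_{\z_j}\to E_x$
carries $v\cW$ to $\xi_v$. So $f=\rho(\ch_k(E))$ on $\cZ^*$, by
(\ref{CH}).
\end{proof}

We apply this to resolutions of the structure sheaves of the closed sets
$X_j$.

\begin{lemma}\label{triangular}
There are classes $\sigma_j\in H^{2c_j}_{\fT}(X)$, $1\le j\le r$, such that
$$
\rho(\sigma_j)\in\mC[\cZ],\qquad (\sigma_j)_{\z_j}\ne0,\qquad
(\sigma_j)_{\z_i}=0\ \text{ for }\ i>j.
$$
\end{lemma}

\begin{proof}
Give $X_j$ its reduced structure. It is $\fB$--stable by Proposition
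\ref{cells}, so there is an equivariant resolution
$$
0\to E_n\to\dots\to E_0\to\cO_{X_j}\to0
$$
by $\fB$--linearized vector bundles. We recall the standard construction.
Since $X$ is normal and projective and $\fB$ is connected and linear, $X$
carries an ample $\fB$--linearized line bundle $L$
\cite[Corollary 1.6]{MFK}. Any $\fB$--linearized coherent sheaf $\cF$ is
then an equivariant quotient of $H^0(X,\cF\otimes L^d)\otimes L^{-d}$ for
large $d$. Apply this to $\cO_{X_j}$ and to the successive kernels. The
$n$th kernel is locally free because $X$ is smooth of dimension $n$.

Now put
$$
\sigma_j=\sum_m(-1)^m\ch_{c_j}(E_m).
$$
Then $\rho(\sigma_j)\in\mC[\cZ]$ by Lemma \ref{trace}. By (\ref{CH}), the
restriction of $\sigma_j$ to a fixed point $\z$ is the term in $z^{c_j}$
of the power series
$$
S_\z(z)=\sum_m(-1)^m\Tr_{(E_m)_\z}(e^{z\cW}).
$$
This alternating sum is unchanged when the complex of fibres
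$(E_\bullet)_\z$ is replaced by its homology
$\Tor_\bullet^{\cO_X}(\cO_{X_j},\mC_\z)$.

If $i>j$, then $\z_i\notin X_j$, so the homology vanishes and
$S_{\z_i}=0$. Near $\z_j$, the variety $X_j$ coincides with the smooth
cell $X^+_{\z_j}$. The Koszul complex then identifies $\Tor_m$ canonically
with $\wedge^mN$, where $N$ is the conormal space of the cell at $\z_j$.
Let $w_1,\dots,w_{c_j}$ be the weights of $N$. None of them is zero, and
$$
S_{\z_j}(z)=\prod_{l=1}^{c_j}(1-e^{w_lz})
=(-1)^{c_j}w_1\cdots w_{c_j}\,z^{c_j}+\text{higher terms}.
$$
Thus $(\sigma_j)_{\z_j}\neq0$.
\end{proof}

\section{The main result}
It remains to compare the two degree counts.

\begin{theorem}[Brion--Carrell]\label{main}
If $X$ is a smooth projective variety with a regular $\fB$--action, then
$\rho$ is an isomorphism of graded algebras from $H^*_{\fT}(X)$ onto
$\mC[\cZ]$.
\end{theorem}

\begin{proof}
The matrix $\big((\sigma_j)_{\z_i}\big)$ is triangular with non--zero
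diagonal entries. So the $\rho(\sigma_j)$ are linearly independent over
$\mC[v]$, and the $\sigma_j$ are linearly independent over $\mC[z]$. By
(\ref{BETTI}), the $\sigma_j$ span a submodule with Poincar\'e series
$P_X(t)/(1-t^2)$. By (\ref{LERAY}), this series bounds that of
$H^*_{\fT}(X)$ from above, coefficient by coefficient. Hence the
$\sigma_j$ form a basis of $H^*_{\fT}(X)$. Consequently $\rho$ is
injective and takes values in $\mC[\cZ]$.

Write $\rho(\sigma_j)=\sum_i m_{ij}g_i$, where $m_{ij}\in\mC[v]$ is zero or
homogeneous of degree $2c_j-\deg g_i$. The determinant of $(m_{ij})$ is
non--zero, by linear independence. By (\ref{SUMX}) and (\ref{SUMZ}), it is
homogeneous of degree
$$
\sum_{j=1}^r2c_j-\sum_{i=1}^r\deg g_i=nr-nr=0.
$$
It is therefore a non--zero constant, and the $\rho(\sigma_j)$ form a
basis of $\mC[\cZ]$.
\end{proof}

As an illustration, let $\fB$ act on $\mP^n$ through
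$\cW e_k=(n-2k)e_k$ and $\cV e_k=e_{k-1}$, where $e_0,\dots,e_n$ is a
basis of $\mC^{n+1}$ and $e_{-1}=0$. Then $\z_j=[e_{j-1}]$, and $X_j$ is
the linear span of $\z_1,\dots,\z_j$. Let $x_1$ be the ratio of the
coefficients of $e_1$ and $e_0$. It equals $(j-1)v$ on $\cZ_j^*$, and the
Koszul resolution of $\cO_{X_j}$ gives the basis
$$
\rho(\sigma_j)=\prod_{k=j}^n2(x_1-kv),\qquad 1\le j\le n+1,
$$
of $\mC[\cZ]\cong\mC[x_1,v]/\big(\prod_{k=0}^n(x_1-kv)\big)$.

\section{The singular case}
Let $Y$ be a non--empty closed $\fB$--stable subvariety of $X$, possibly
singular or reducible. Let $\cZ_Y$ be $\cZ\cap(Y\times\mA^1)$ with its
reduced structure. It is the closure of the union $\cZ_Y^*$ of those
$\cZ_j^*$ for which $\z_j\in Y$, so $\mC[\cZ_Y]\subset\mC[\cZ_Y^*]$.
Formula (\ref{RHO}) defines a homomorphism of graded algebras
$\rho_Y:H^*_{\fT}(Y)\to\mC[\cZ_Y^*]$. We pass from $X$ to $Y$ as in
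\cite{BC}.

\begin{theorem}[Brion--Carrell]\label{singular}
If the restriction $H^*(X)\to H^*(Y)$ is onto, then $\rho_Y$ is an
isomorphism of graded algebras from $H^*_{\fT}(Y)$ onto $\mC[\cZ_Y]$.
Moreover, the square
$$
\begin{CD}
H^*_{\fT}(X) @>{\rho}>> \mC[\cZ]\\
@VVV @VVV\\
H^*_{\fT}(Y) @>{\rho_Y}>> \mC[\cZ_Y]
\end{CD}
$$
commutes, and its vertical arrows, the restriction maps, are onto.
\end{theorem}

\begin{proof}
Neither $X$ nor $Y$ has odd cohomology, so (\ref{LERAY}) and its analogue
for $Y$ degenerate. Thus $H^*_{\fT}(X)$ and $H^*_{\fT}(Y)$ are free over
$\mC[z]$, and reduce modulo $z$ to $H^*(X)$ and $H^*(Y)$. By the graded
Nakayama lemma, $H^*_{\fT}(X)\to H^*_{\fT}(Y)$ is onto. By definition,
$\rho_Y(\alpha|_Y)=\rho(\alpha)|_{\cZ_Y^*}$ for all
$\alpha\in H^*_{\fT}(X)$. Theorem \ref{main} now shows that the image of
$\rho_Y$ consists of the restrictions of regular functions on $\cZ$. These
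make up $\mC[\cZ_Y]$, since $\cZ$ is affine and $\cZ_Y$ is closed in it.

The kernel of $\rho_Y$ is that of $H^*_{\fT}(Y)\to H^*_{\fT}(Y^{\fT})$.
By the localization theorem \cite[\S 6]{GKM}, this kernel is a torsion
$\mC[z]$--module. As $H^*_{\fT}(Y)$ is free, it is zero.
\end{proof}

Reducing modulo $z$, we recover the results of Akyildiz and Carrell
\cite{AC1,AC2} and of Carrell \cite{C} on ordinary cohomology.

\begin{corollary}\label{ordinary}
There is an isomorphism of graded algebras
$$
H^*(X)\cong\mC[x_1,\dots,x_n]/(\cV(x_1),\dots,\cV(x_n)),
$$
and $P_X(t)=\prod_{i=1}^n(1-t^{a_i+2})/(1-t^{a_i})$. For $Y$ as in Theorem
\ref{singular}, one has $H^*(Y)\cong\mC[\cZ_Y]/(v)$, compatibly with
restriction from $X$.
\end{corollary}

\section{Some remarks on earlier proofs}
Brion and Carrell give two proofs of Theorem \ref{main}. Both take the
injectivity of $\rho$ from \cite{GKM}. Both deduce that its image lies in
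$\mC[\cZ]$ from Carrell's theorem that Chern classes of $\fB$--linearized
bundles generate $H^*(X)$ \cite[Proposition 3]{C}. They differ on
surjectivity. The first \cite[\S 6]{BC} quotes the presentation of
$H^*(X)$ in Corollary \ref{ordinary}, which rests on Hodge theory and the
Carrell--Lieberman spectral sequence \cite{CL}. The second
\cite[\S 9]{BC} identifies the image of the class of $X^{\fT}$ with a
Jacobian determinant, shows by induction on the number of variables that
this Jacobian is non--zero modulo $v$, and then applies the intersection
pairing.

Later work treats more general actions and keeps the first approach to
surjectivity. Hausel and Rychlewicz \cite{HR} compare Poincar\'e series by
means of \cite{AC1}. Rychlewicz \cite{R} does so by running the
Carrell--Lieberman spectral sequence in a family.

In the present proof, surjectivity comes from comparing two integers,
(\ref{SUMX}) and (\ref{SUMZ}). We need to know only that each of $P_X$ and
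$Q$ is symmetric about degree $n$, and their equality comes out at the end.
We have not seen this determinant argument in the literature on regular
varieties. Geometrically, it says that the curves $\cZ$ and
$\operatorname{Spec}H^*_{\fT}(X)$ have the same $\delta$--invariant: their
coordinate rings both have codimension $nr/2$ in
$\bigoplus_{j}\mC[v]$, so neither can properly contain the other.

The idea of producing classes from $\fB$--stable cells, through
equivariant resolutions and the Chern character, is not new. It underlies
the generation theorem; see \cite{C} and \cite[\S 3]{HR}. Recognizing a
basis by triangularity and Betti numbers is also a familiar device; see
for instance \cite{HT}. Combining the two, we only have to compute Chern
characters at fixed points, and never compare them with cycle classes.
The generation theorem, the freeness of $H^*_{\fT}(X)$ and the injectivity
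of restriction to $X^{\fT}$ all follow from the proof of Theorem
\ref{main}.

\end{document}
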